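\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\bd}{\mathbf d}

\title{Finding perfect matchings in random regular graphs of every degree in $O(n)$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anastos showed that an adaptation of the first Karp--Sipser algorithm finds a perfect matching in linear time in a random regular graph of constant degree, and more generally in a random graph with bounded degrees whose degree counts grow geometrically. We extend both results using a different algorithm. For every $3\le d\le n-1$ it finds a maximum matching of a random $d$-regular graph in expected time $O(n)$, with a constant independent of $d$. This is optimal. For bounded degree sequences of minimum degree at least 3, we replace geometric growth by the strict form of an inequality that is necessary for a perfect matching to exist. In particular the algorithm works for all degree sequences with entries between 3 and 13, and 13 cannot be replaced by 14.
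\end{abstract}

\section{Introduction}
A matching is a set of pairwise disjoint edges. It is \emph{(near) perfect} if it misses at most one vertex. The algorithm of Micali and Vazirani \cite{MV} finds a maximum matching of a graph $(V,E)$ in $O(|E||V|^{1/2})$ time. A recent preprint \cite{OAI}, which we do not use, gives a randomized algorithm with running time $(|V|+|E|)^{1+o(1)}$. This paper concerns random graphs on $n$ vertices for which $O(n)$ time, the time needed to write down the answer, is enough.

Karp and Sipser \cite{KS} introduced two greedy algorithms for sparse random graphs. Chebolu, Frieze and Melsted \cite{CFM} built on the second to find a maximum matching of $G_{n,c/n}$, for large $c$, in linear expected time. Anastos and Frieze \cite{AF} turned the first into the \textsc{Reduce-Construct} algorithm, which runs in linear time when all degrees are 3 or 4. Anastos \cite{An} extended their analysis to degrees in $\{3,\dots,k\}$, for constant $k$, provided that the numbers $n_j$ of vertices of degree $j$ satisfy
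\begin{equation}\label{dominant}
n_j\ge 1.17\,n_{j-1}-O(n^{0.8}\log^2 n)\qquad(3<j\le k).
\end{equation}
His failure probability is $o(n^{-1/2})$, and his proof does not need \eqref{dominant} when $k\le7$. This covers random regular graphs of constant degree; see also \cite{AF2}.

For growing degree, Nenadov, Steger and Su \cite{NSS} achieve $O(n)$ time in $G_{n,p}$ with $p\ge C\log n/n$. Goel, Kapralov and Khanna \cite{GKK} achieve $O(n\log n)$ in every regular bipartite graph. In a general $d$-regular graph, Dani and Hayes \cite{DH} cover all but $n/(d+1)$ vertices in $O(n\log n)$ time, and a maximum matching can be found in $O(n^2)$ time \cite{DHP}. We know of no earlier $O(n)$ bound for random regular graphs of unbounded degree.

We assume that graphs are given by adjacency arrays, in any order, and that a uniformly random integer in a given range can be drawn in constant time. Our first theorem covers all degrees.

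\begin{thm}\label{regular}
There are an absolute constant $C$ and a randomized algorithm with the following property. Let $3\le d\le n-1$ with $dn$ even, and let $G$ be a uniformly random simple $d$-regular graph on $[n]$. The algorithm stops within $Cn$ steps, and with probability at least $1-C/n$ it finds a (near) perfect matching of $G$.
\end{thm}

Our second theorem removes condition \eqref{dominant}. For a finitely supported distribution $\pi$ on the nonnegative integers and $a,b\in[0,1]$, let
\[
f_j(a,b)=a^j+b^j+j(1-a)(1-b)-1,\qquad \Phi_\pi=\sum_j\pi_jf_j,\qquad \Psi(\pi)=\max_b\min_a\Phi_\pi(a,b).
\]
Suppose that $\pi$ is supported on $\{3,\dots,k\}$. By a theorem of Bordenave, Lelarge and Salez \cite{BLS}, recalled in Section \ref{prelim}, a maximum matching of a random graph with limiting degree distribution $\pi$ misses a proportion $\Psi(\pi)+o(1)$ of the vertices. So a perfect matching requires $\min_a\Phi_\pi(a,b)\le0$ for all $b$. Equality always holds at $b=0$ and $b=1$. We call $\pi$ \emph{admissible} if
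\[
\min_{0\le a\le1}\Phi_\pi(a,b)<0\qquad\text{for all }0<b<1.
\]
Random multigraphs with a given degree sequence are generated by the configuration model \cite{Bol}, which pairs the half-edges uniformly at random.

\begin{thm}\label{sequences}
Let $\pi$ be an admissible distribution on $\{3,\dots,k\}$. There are $\theta>0$ and a randomized algorithm with the following property. Let $\bd$ be a degree sequence on $[n]$ with entries in $\{3,\dots,k\}$ and $|n_j/n-\pi_j|\le\theta$ for all $j$. Let $G$ be a random multigraph with degree sequence $\bd$. The algorithm runs in $O(n)$ time, and with probability $1-O(1/n)$ it finds a (near) perfect matching of $G$. The same holds if $G$ is conditioned to be loopless or simple.
\end{thm}

The probabilities are over both the graph and the algorithm.

\begin{cor}\label{expected}
In the setting of either theorem, a maximum matching can be found in $O(n)$ expected time. In the setting of Theorem \ref{regular} the constant is absolute.
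\end{cor}
\begin{proof}
On failure, run the algorithm of \cite{MV}. For bounded degrees this costs $O(n^{3/2})$ with probability $O(1/n)$. For $d$ larger than an absolute constant it costs $O(n^{5/2})$, and we show in Section \ref{mainproof} that the failure probability is then $O(n^{-2})$.
\end{proof}

The next lemma, proved in Appendix \ref{appB}, gives explicit cases.

\begin{lem}\label{examples}
\begin{itemize}
\item[i)] Every distribution on $\{3,\dots,13\}$ is admissible.
\item[ii)] Every distribution on $\{3,\dots,k\}$ with $\pi_3\le\pi_4\le\dots\le\pi_k$ is admissible.
\item[iii)] Some distribution on $\{3,14\}$ has $\Psi(\pi)>0$.
\end{itemize}
\end{lem}

The families in (i) and (ii) are compact, so finitely many neighborhoods from Theorem \ref{sequences} cover them. Hence we find a (near) perfect matching in linear time for \emph{all} degree sequences with entries in $\{3,\dots,13\}$, and, for fixed $k$, for all sequences with $n_j\ge n_{j-1}-o(n)$ for $3<j\le k$. This includes every sequence treated in \cite{An}, with a smaller failure probability. Our algorithm is not \textsc{Reduce-Construct}, and we prove nothing new about that algorithm.

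\section{Mechanics of the proof}
Both theorems use the same algorithm. It grows disjoint alternating trees from the unmatched vertices and joins them in pairs by random edges that it has not yet examined. Joining alternating trees by unexposed edges is an old idea, and the closest use of it that we know is in \cite{CFM}. The main difficulty is to produce such edges in a graph with prescribed degrees.

\subsection{The algorithm}
The input, which we call a \emph{supply}, consists of:
\begin{itemize}
\item a multigraph $H_0$ on a set $V\subseteq[n]$ and a matching $M_0$ of $H_0$;
\item for each vertex, a list of $K$ distinct half-edges of $H_0$ at that vertex;
\item a sequence of \emph{chords} $\chi_1,\dots,\chi_T$, each an ordered pair of vertices or a blank.
\end{itemize}
Let $H$ be $H_0$ with the nonblank chords added as edges. An edge is \emph{listed} if one of its half-edges is.

A vertex is \emph{free} if the current matching $M$ misses it. An \emph{alternating tree} is rooted at a free vertex. Its vertices at even depth are \emph{outer}. Each vertex at odd depth has exactly one child, its partner in $M$. The \emph{size} of the tree is the number $s$ of outer vertices, so the tree has $2s-1$ vertices.

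\medskip
\noindent\textbf{Algorithm} \textsc{Grow}$(M,t)$:
\begin{itemize}
\item[] Start a live tree of size 1 at each free vertex. Order the trees so that roots having a loop with both half-edges listed come first.
\item[] \textbf{For} rounds $r=1,\dots,t-1$, and for each live tree in order:
\begin{itemize}
\item[] \textbf{If} a listed half-edge at one of its outer vertices leads to a vertex $w$ outside the forest, add that edge and the edge of $M$ at $w$ to the tree.
\item[] \textbf{Else} declare the tree dead. It stays in the forest.
\end{itemize}
\item[] Return the live trees, which have size $t$.
\end{itemize}
The forest contains all free vertices and is closed under $M$, so $w$ has a partner outside it. No half-edge needs to be inspected twice. For constant $K$ the time is therefore proportional to the number of vertices in the final forest.

\medskip
\noindent\textbf{Algorithm} \textsc{Grow-Join}:
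\begin{itemize}
\item[] Extend $M_0$ greedily to a matching $M$ such that no listed edge joins two distinct free vertices.
\item[] \textbf{While} the number $u$ of free vertices is at least 2, perform a \emph{phase}:
\begin{itemize}
\item[] Set $t=\lceil(n/u)^{0.9}\rceil$ and run \textsc{Grow}$(M,t)$. Suppose that it returns $m$ trees.
\item[] Read the unread chords in order. \emph{Accept} a chord if it joins outer vertices of two different returned trees, neither of which meets a chord accepted earlier in this phase. Stop after $\lceil m/4\rceil$ acceptances.
\item[] For each accepted chord, augment $M$ along the path through it between the two roots.
\end{itemize}
\end{itemize}
The algorithm fails if $m<2$, if the chords run out, or if it exceeds the time bound of Lemma \ref{join} below.

\subsection{Good supplies}
A multigraph is \emph{$(\lambda,\sigma)$-sparse} if every set $X$ of at most $\sigma n$ vertices spans at most $\lambda|X|$ edges, counting loops and multiplicities.

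Consider a random supply with a filtration $\cF_0\subseteq\dots\subseteq\cF_T$, where $\cF_0$ determines everything except the chords and $\cF_i$ determines $\chi_i$. Let $B_0\subseteq\dots\subseteq B_T\subseteq V$ be sets of \emph{bad} vertices, with $B_i$ determined by $\cF_i$. For constants $c,\sigma,\eps\in(0,1]$ with $\eps\le(\sigma/4)^{10}$, consider the following properties.
\begin{itemize}
\item[(G1)] $M_0$ leaves at most $\eps n$ vertices free, and $10^9\eps^{0.7}n/c\le T\le n$.
\item[(G2)] If $S,S'\subseteq V\setminus B_{i-1}$ are disjoint sets determined by $\cF_{i-1}$, each of size at least $n^{0.6}$, then
\[
\pr(\chi_i\in S\times S'\mid\cF_{i-1})\ge c|S||S'|/n^2.
\]
\item[(G3)] Either $K=3$ and $H$ is $(1.002,\sigma)$-sparse, or $K=1000$ and the graph of listed edges is $(2,\sigma)$-sparse.
\item[(G4)] Every forest in $H$ with $y\ge n^{0.6}$ vertices and $j$ components, where $j\log(n/y)\le y$, has fewer than $y/4$ vertices in $B_T$.
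\end{itemize}
The supply is \emph{good with error $\delta$} if (G1) and (G2) hold on an event $\cE\in\cF_0$, and with probability at least $1-\delta$ all of $\cE$, (G3) and (G4) hold.

\subsection{Proof of Theorems \ref{regular} and \ref{sequences}}\label{mainproof}
The theorems follow from three lemmas.

\begin{lem}\label{join}
On a good supply with error $\delta$, with probability at least $1-\delta-\ee^{-\sqrt n}$, \textsc{Grow-Join} finds a (near) perfect matching of $H$ in $O(n)$ time.
\end{lem}

\begin{lem}\label{large}
There is an absolute constant $d_0$ such that the following holds for $d_0\le d\le n-1$. From a random simple $d$-regular graph $G$ one can build, in $O(n)$ time, a good supply with error $O(n^{-2})$ in which $V=[n]$ and every edge of $H$ is an edge of $G$. All constants are absolute.
\end{lem}

\begin{lem}\label{small}
Let $\pi$ be admissible and let $\theta$ be small enough. From a random multigraph $G$ as in Theorem \ref{sequences} one can build, in $O(n)$ time, a good supply with error $O(1/n)$. Any matching of $H$ can be converted in $O(n)$ time into a matching of $G$ with the same number of free vertices.
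\end{lem}

\noindent\textbf{Proof of Theorem \ref{sequences}.} Combine Lemmas \ref{join} and \ref{small}. With bounded degrees the multigraph is simple with probability bounded away from zero \cite{Bol}. So either conditioning multiplies the failure probability by $O(1)$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{regular}.} For $d\ge d_0$, Lemmas \ref{join} and \ref{large} give failure probability $O(n^{-2})$. For each of the finitely many $d<d_0$, the point mass at $d$ is admissible by Lemma \ref{examples}(ii), and Theorem \ref{sequences} applies.\qed

\subsection{Overview}
Section \ref{prelim} contains the estimates used to verify (G1), (G3) and (G4). In Section \ref{sjoin} we show that sparseness lets many trees grow. One augmentation then costs $O((n/u)^{0.9})$ time, and these costs sum to $O(n)$. In Section \ref{slarge} the degree is large, and the chords are simply random edges of $G$.

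In Section \ref{ssmall} the degree may be 3. The usual way to sprinkle in the configuration model is to delete edges and put them back \cite{BR}. But the remaining degrees then show where the edges will return, and our trees might avoid those places. We instead remove two pairs of adjacent vertices together with an edge between the pairs, and splice the loose ends. A pair returns by subdividing a uniformly random edge twice, so its position is hidden. After the Karp--Sipser contraction \cite{KS} of vertices of degree 2, the restored edge acts as a chord between two random vertices.

\section{Notation and preliminary results}\label{prelim}
We write $e(F)$ for the number of edges of a multigraph $F$, and $e(X)$ for the number spanned by a vertex set $X$. Logarithms are natural, and $n$ is assumed large. A random multigraph $H$ on a subset of $[n]$ is \emph{$A$-spread}, where $A\ge1$, if
\[
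\pr(F\subseteq H)\le(A/n)^{e(F)}
\]
for every multigraph $F$ on $[n]$.

\begin{lem}\label{sparse}
For $A\ge1$ and $\lambda>1$ there is $\sigma=\sigma(A,\lambda)\in(0,1)$ such that an $A$-spread multigraph is $(\lambda,\sigma)$-sparse with probability $1-O(n^{-\lfloor\lambda\rfloor})$.
\end{lem}
\begin{proof}
Choose $\sigma$ with $(2\ee A\sigma)^{\lambda-1}\le1/(4\ee^2A)$. Let $s\le\sigma n$ and $q=\lfloor\lambda s\rfloor+1$. There are at most $\binom{s^2+q}{q}\le(2\ee s)^q$ multigraphs with $q$ edges on $s$ given vertices. So some $s$-set spans at least $q$ edges with probability at most
\[
\Big(\frac{\ee n}s\Big)^s\Big(\frac{2\ee As}n\Big)^q=(2\ee^2A)^s\Big(\frac{2\ee As}n\Big)^{q-s}\le2^{-s}\Big(\frac s{\sigma n}\Big)^{\lfloor\lambda\rfloor}.
\]
Here we used $q-s>(\lambda-1)s$ and $q-s\ge\lfloor\lambda\rfloor$. Now sum over $s$.
\end{proof}

\begin{lem}\label{forest}
Let $A\ge1$ and $\rho\le(4\ee^3A)^{-4}$. Suppose that
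\begin{equation}\label{joint}
\pr(F\subseteq H,\ Z\subseteq B_T)\le(A/n)^{e(F)}\rho^{|Z|}
\end{equation}
for every forest $F$ and every set $Z$ of $\lceil|V(F)|/4\rceil$ of its vertices. Then (G4) holds with probability at least $1-\ee^{-\sqrt n}$.
\end{lem}
\begin{proof}
There are at most $2^yy^{y-j}$ forests with $j$ components on $y$ given vertices: choose the roots, and then a parent for every other vertex. If $j\log(n/y)\le y$, the expected number of pairs $(F,Z)$ with these parameters that violate (G4) is at most
\[
\Big(\frac{\ee n}y\Big)^y4^y\Big(\frac{Ay}n\Big)^{y-j}\rho^{y/4}\le(4\ee A\rho^{1/4})^y\Big(\frac ny\Big)^j\le\ee^{-y}.
\]
Sum over $y\ge n^{0.6}$ and $j\le y$.
\end{proof}

We now state the result we need from \cite[Theorems 1 and 2]{BLS}, combined with the local convergence of the configuration model to a Galton--Watson tree. Suppose that the degrees are bounded and that their distribution tends to $\pi$, which has positive mean. Put $\phi(x)=\sum_j\pi_jx^j$. Then the proportion of vertices missed by a maximum matching tends in probability to
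\begin{equation}\label{bls}
\max_{0\le a\le1}\big\{\phi(a)+\phi(b(a))+(1-a)\phi'(a)-1\big\},\qquad b(a)=1-\phi'(a)/\phi'(1).
\end{equation}
The expression in braces is $\Phi_\pi(a,b(a))$. The function $\Phi_\pi(\cdot,b(a))$ is convex, and its derivative vanishes at $a$. So \eqref{bls} is at most $\Psi(\pi)$. If $\pi_1=0$, then $b(a)$ takes every value in $[0,1]$, and \eqref{bls} equals $\Psi(\pi)$. Since $|f_j|\le j+1$, distributions on $\{0,\dots,2k\}$ satisfy
\begin{equation}\label{lip}
|\Psi(\pi')-\Psi(\pi'')|\le(2k+1)\|\pi'-\pi''\|_1.
\end{equation}

\begin{lem}\label{deficiency}
\begin{itemize}
\item[i)] Fix $k$ and $\xi>0$. Consider a random multigraph on $N$ vertices with maximum degree at most $2k$, average degree at least 1 and degree distribution $\pi'$. With probability $1-\ee^{-\Omega(N)}$, uniformly in the degree sequence, it has a matching that misses at most $(\Psi(\pi')+\xi)N$ vertices.
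\item[ii)] If $\pi$ is admissible on $\{3,\dots,k\}$, then $\Psi(\pi')\le0$ for every $\pi'$ on $\{3,\dots,2k\}$ that is close enough to $\pi$.
\end{itemize}
\end{lem}
\begin{proof}
(i) For large $N$, the expected proportion missed by a maximum matching is at most $\Psi(\pi')+\xi/2$. Otherwise a sequence of counterexamples has a subsequence along which $\pi'$ converges, contradicting \eqref{bls} and \eqref{lip}. Switching two pairs of the configuration changes the matching number by at most 2. The Azuma--Hoeffding inequality for pairings \cite[Theorem 2.19]{W} completes the proof.

(ii) Let $0\le\beta\le1/(4k^2)$ and $a=2k\beta$. For $3\le j\le2k$,
\[
f_j(a,1-\beta)\le a^3+\tbinom j2\beta^2-ja\beta\le a^3-\tfrac32a\beta\le0.
\]
So $\min_a\Phi_{\pi'}(a,b)\le0$ for every $\pi'$ when $b\ge1-1/(4k^2)$. As $f_j$ is symmetric, the same holds when $b\le1/(2k)$. On the closed interval between these values, $\min_a\Phi_\pi(a,b)$ is continuous and negative. It therefore stays negative under a small change of $\pi$.
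\end{proof}

\section{Proof of Lemma \ref{join}}\label{sjoin}
We begin with a deterministic statement about \textsc{Grow}.

\begin{lem}\label{grow}
Assume (G3). Let $M$ be a matching of $H$ with $u\ge2$ free vertices, no two of which are joined by a listed edge, and let $2ut\le\sigma n$. Then \textsc{Grow}$(M,t)$ returns
\[
m\ge\max\{2,\ ut^{-1/20}/500\}
\]
trees and takes $O(mt)$ time.
\end{lem}
\begin{proof}
Consider any moment of the execution. Suppose that $m'$ trees are live, each of size at most $s$, and that the dead trees have total size $D$. The vertex set $X$ of the forest satisfies $|X|\le2(D+m's)$ and $|X|\le\sigma n$. Every listed half-edge at an outer vertex of a dead tree leads into $X$. We claim that
\begin{equation}\label{dead}
D\le(3+s/100)m'.
\end{equation}
If $K=1000$, then $X$ spans at least $500D$ listed edges. So $500D\le4(D+m's)$, which gives the stronger bound $D\le m's/100$.

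Let $K=3$. A dead tree of size $r$ has $3r$ listed half-edges at its outer vertices. It has $2r-2$ edges, each with one outer end. Thus at least $r+2$ of these half-edges are not in forest edges. Over all dead trees there are at least $D+2(u-m')$ such \emph{spare} half-edges. Hence
\[
1.002|X|\ge e(X)\ge|X|-u+\tfrac12\big(D+2(u-m')\big)=|X|-m'+D/2.
\]
So $D/2\le m'+0.004(D+m's)$, which implies \eqref{dead}.

Let $m_r$ be the number of trees that reach size $r$. For $r<r'\le\min\{2r,t\}$, apply \eqref{dead} at the end of round $r'-1$. This gives $r(m_r-m_{r'})\le(3+r/50)m_{r'}$, so
\[
m_r\le1.02(1+3/r)m_{r'}.
\]
Applying this along the sequence $1,2,4,\dots,t$, we obtain
\[
u=m_1\le1.02^{\lceil\log_2t\rceil}\ee^6m_t\le500\,t^{1/20}m.
\]
By \eqref{dead} the final forest has $O(mt)$ vertices, which proves the time bound.

It remains to show that $m\ge2$. Otherwise there is a moment at which a tree of size $r$ dies and leaves exactly one live tree. That tree has size $s\le r+1\le D+1\le2D$. If $K=1000$, we get $D\le D/50$, a contradiction.

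If $K=3$, then \eqref{dead} gives $D\le3$, so $|X|\le14$. By sparseness, $e(Y)\le|Y|$ for every $Y\subseteq X$. Let $\mu$ be the number of edges with two spare half-edges. Taking $Y$ to be the vertex set of the $u-1$ dead trees gives $\mu\le u-1$. On the other hand,
\[
|X|\ge e(X)\ge|X|-u+D+2(u-1)-\mu.
\]
These inequalities force $D=1$, $u=2$ and $\mu=1$. So the dead tree is a single vertex $v$ having a loop with both half-edges listed, and it died in round 1. The third listed edge of $v$ is not a loop, since $e(\{v\})\le1$. It cannot end at the other root, by hypothesis. So the other tree has already moved, and by our ordering its root also has a loop. The two loops and the third edge of $v$ give $e(X)\ge|X|+1$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{join}.} Suppose that $\cE$, (G3) and (G4) hold. Augmenting never creates a free vertex, so no listed edge ever joins two free vertices. In a phase that starts with $u$ free vertices, we have $2ut\le4\eps^{0.1}n\le\sigma n$. Thus Lemma \ref{grow} applies, and
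\begin{equation}\label{mt}
mt\ge ut^{0.95}/500\ge n(u/n)^{0.145}/500.
\end{equation}

Apart from reading chords, the phase takes $O(mt)$ time, and it covers at least $m/2$ free vertices. Each chord is processed in constant time. So the total time is
\[
O\Big(n+T+\sum_{u\le n}(n/u)^{0.9}\Big)=O(n).
\]

We must show that the chords do not run out. Just before a chord $\chi_i$ is read, more than $m/2$ of the returned trees, and hence at least two, meet no chord accepted in this phase. From these choose two disjoint groups of $j\ge m/6$ trees each. Each group is a forest with $j$ components and $y=j(2t-1)\ge mt/6$ vertices. By \eqref{mt}, $y\ge n^{0.6}$. Also, since $n/u\ge4^{10}$,
\[
\log(n/y)\le\log3000+0.145\log(n/u)\le t\le y/j.
\]
So (G4) applies. Each group has at least $jt-y/4\ge mt/12$ outer vertices outside $B_{i-1}$, and $mt/12\ge n^{0.6}$ by \eqref{mt}.

Properties (G3) and (G4) depend on future chords, so we do not condition on them. Instead we condition on $\cF_0$, with $\cE$ holding, and stop the process as soon as \eqref{mt} fails or two such groups do not exist. This is a stopping time, and it is never reached when (G3) and (G4) hold. Before it, (G2) shows that each chord is accepted with conditional probability at least
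\[
p(u)=c\,(u/n)^{0.29}/6000^2.
\]
Regard each acceptance as lowering the number of free vertices by 2 at once. As $p$ is increasing, the bound remains valid with the current value of $u$. The number of chords needed is therefore dominated by a sum of independent geometric variables with parameters $p(u)$, for distinct values $u\le\eps n$. The sum of their means is at most
\[
\Sigma=\frac{6000^2}{0.71\,c}\,\eps^{0.71}n\le T/3.
\]
A geometric variable with parameter $p$ has moment generating function at most $1/(1-\lambda/p)\le\ee^{2\lambda/p}$ at any $0<\lambda\le p/2$. Take $\lambda=p(1)/2$. By Markov's inequality, the sum exceeds $3\Sigma$ with probability at most $\ee^{-\lambda\Sigma}=\ee^{-\Omega(n^{0.71})}$.\qed

\section{Proof of Lemma \ref{large}}\label{slarge}
Let $G$ be a uniformly random simple $d$-regular graph on $[n]$. We need two estimates. The first is a standard application of McKay's switching method (see \cite{W}).

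\begin{lem}\label{switch}
Let $d\le n/10$. Let $J$ be a graph with $e(J)\le dn/10$ and $\pr(J\subseteq G)>0$. Let $x\ne y$ and $xy\notin J$. Then $\pr(xy\in G\mid J\subseteq G)\le2d/n$. If $x$ and $y$ have degree at most $d/2$ in $J$, this probability is at least $d/(9n)$.
\end{lem}
\begin{proof}
Among the $d$-regular graphs containing $J$, let $N_1$ contain $xy$ and let $N_0$ not contain it.

In a graph of the first kind, choose an ordered edge $ab\notin J$ such that $a$ is neither $x$ nor adjacent to $x$, and $b$ is neither $y$ nor adjacent to $y$. Replace $xy,ab$ by $xa,yb$. There are at least $dn-2e(J)-2d(d+1)\ge dn/2$ choices, and each resulting graph arises in at most $d^2$ ways. So $N_1/N_0\le2d/n$.

In a graph of the second kind, choose edges $xa,yb\notin J$. Then choose an ordered edge $a'b'\notin J$ that avoids $x,y,a,b$ and is such that $aa'$ and $bb'$ are non-edges. Replace $xa,yb,a'b'$ by $xy,aa',bb'$. There are at least
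\[
(d/2)^2\big(dn-2e(J)-2d^2-8d\big)\ge d^3n/8
\]
choices, and each resulting graph arises in at most $(dn)^2$ ways. So $N_1/N_0\ge d/(8n)$, and the lower bound follows.
\end{proof}

Adding edges one at a time, we obtain
\begin{equation}\label{inG}
\pr(F\subseteq G)\le(10d/n)^{e(F)}\qquad\text{whenever }e(F)\le dn/10.
\end{equation}
This also holds, trivially, when $d>n/10$.

\begin{lem}\label{dense}
Let $d>n/10$. With probability at least $1-\ee^{-n}$, any two disjoint sets $S,S'$ of size at least $n^{0.6}$ are joined by at least $d|S||S'|/(2n)$ edges of $G$.
\end{lem}
\begin{proof}
Among degree sequences with sum $dn$, the regular one has the most realizations. To see this, suppose that $d_x\ge d_y+2$. Fix everything about the graph except how the set $U$ of other vertices adjacent to exactly one of $x,y$ is divided between them. The realizations correspond to the subsets of $U$ of some size $s\ge|U|/2+1$. Those with degrees $d_x-1,d_y+1$ correspond to the subsets of size $s-1$, which are at least as numerous. Repeating this step leads to the regular sequence.

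Hence a uniformly random graph with $dn/2$ edges is regular with probability at least $n^{-n}$. In that graph, the number of edges between $S$ and $S'$ is hypergeometric with mean at least $d|S||S'|/n\ge n^{1.2}/10$. It is below half its mean with probability at most $\ee^{-n^{1.2}/80}$. Multiply by $3^nn^n$.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{large}.} Put $K=1000$, $c=1/9$ and $\sigma=\sigma(20K,2)$. Choose $\eps\le(\sigma/4)^{10}$ with $10^9\eps^{0.7}\le c$. Put
\[
L=\lceil225/\eps^2\rceil,\qquad R=K+L+1,\qquad A=20R,
\]
and let $d_0$ be large in terms of these constants.

Each vertex lists $K$ distinct incident edges, chosen uniformly at random. Then we draw $(L+1)n$ independent \emph{samples}, each consisting of a uniformly random vertex and a uniformly random neighbor of it. The graph $H_0$ consists of the listed edges and the first $Ln$ samples. We build $M_0$ greedily from these samples, in order. The last $T=n$ samples are the chords. All this takes $O(n)$ time.

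Let $J_i$ be the simple graph formed by the listed edges and the first $i$ samples, and let $J$ be the last of these graphs. Then $e(J)\le Rn\le dn/10$. After $i$ samples, call a vertex bad if its degree in $J_i$ exceeds $d/2$. There are at most $4Rn/d\le\eps n/2$ bad vertices.

\medskip
\noindent\emph{Property (G2).} We prove it for all the samples, and not only for the chords. Suppose first that $d\le n/10$. Let the filtration record the lists and samples as pairs of vertices. Any possible record after $i$ samples has the same probability under every $G$ that contains the corresponding $J_i$. So, given the record, $G$ is uniform among the $d$-regular graphs containing $J_i$. Let $x,y$ be distinct vertices that are not bad. By Lemma \ref{switch}, they are adjacent with conditional probability at least $d/(9n)$; if $xy\in J_i$ this is trivial. So the next sample is $(x,y)$ with probability at least $1/(9n^2)$.

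If $d>n/10$, include $G$ itself in the filtration, and include the event of Lemma \ref{dense} in $\cE$. A sample then lies in $S\times S'$ with probability at least $|S||S'|/(2n^2)$.

\medskip
\noindent\emph{Property (G1).} While more than $\eps n$ vertices are free, there are two disjoint sets of at least $\eps n/5$ free vertices that are not bad. So the next sample enlarges the greedy matching with probability at least $\eps^2/225\ge1/L$. The matching can be enlarged at most $n/2$ times. By the Chernoff bound, more than $\eps n$ vertices remain free after $Ln$ samples with probability at most $\ee^{-n/8}$. We include the complementary event in $\cE$.

\medskip
\noindent\emph{Property (G3).} Fix $G$ and $F\subseteq G$. Assigning each edge of $F$ to an end that lists it, we see that all edges of $F$ are listed with probability at most $(2K/d)^{e(F)}$. By \eqref{inG}, the graph of listed edges is $20K$-spread. Lemma \ref{sparse} gives (G3) with probability $1-O(n^{-2})$.

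\medskip
\noindent\emph{Property (G4).} Now assign each edge of $F$ either to a list or to a sample. This gives $\pr(F\subseteq J\mid G)\le(2R/d)^{e(F)}$, so $J$ is $A$-spread. Let $F$ be a forest and let $Z$ consist of $z=\lceil|V(F)|/4\rceil$ of its vertices. If $Z\subseteq B_T$, then at least $zd/4$ edges of $J$ meet $Z$. Since $e(F)<4z$, at least $q=\lceil zd/8\rceil$ of them are outside $F$. Hence
\[
\pr(F\subseteq H,\ Z\subseteq B_T)\le\binom{zn}q\Big(\frac An\Big)^{e(F)+q}\le\Big(\frac An\Big)^{e(F)}\Big(\frac{8\ee A}d\Big)^z.
\]
As $d_0$ is large, Lemma \ref{forest} applies.\qed

\section{Proof of Lemma \ref{small}}\label{ssmall}
Let $\eta>0$ be a constant that is small in terms of $k$ and $\pi$, and put $\theta=\eta$. We write $C_k$ for constants that depend only on $k$. Number the half-edges at each vertex at random, so that $G$ comes from a uniformly random pairing of numbered half-edges. Appendix \ref{appA} illustrates the construction.

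\subsection{Seeds and connectors}
Make each vertex a \emph{seed} independently with probability $\eta$. From each seed $x$ run the following exploration, without regard to the other explorations.
\begin{itemize}
\item[1.] Follow the first two half-edges of $x$, reaching $y$ and $x'$. Follow the first unused half-edge of $x'$, reaching $y'$.
\item[2.] At each of $x,y,x',y'$, set aside the first half-edge that is still unused. Follow all the other unused half-edges of these four vertices. Call the vertices reached \emph{side vertices}.
\item[3.] At each side vertex of degree 3, follow the two remaining half-edges.
\end{itemize}
The exploration is abandoned as soon as it reaches a vertex for the second time. It stays within distance 4 of $x$. A seed is \emph{clean} if its exploration is not abandoned and shares no vertex with any other exploration. The four half-edges set aside by a clean seed are called \emph{ports}.

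An edge is \emph{exposed} if some exploration follows it. Ports are not in exposed edges. Every pairing that contains the exposed pairs produces the same explorations. So, given the seeds and the exposed pairs, the remaining half-edges are paired uniformly at random.

Let $T$ be the number of clean seeds. Let $B$ and $E_*$ be the sets of vertices and edges explored from the other seeds. Let $\cE_1$ be the event that there are at most $2\eta n$ seeds, that $T\ge\eta n/2$, and that $|B|\le C_k\eta^2n$. Then
\[
\pr(\cE_1)=1-O(1/n).
\]
Indeed, a seed that is not clean is within distance 8 of another seed, or within distance 4 of a cycle of length at most 9. Given $G$, the number of seeds of the first kind has mean at most $k^9\eta^2n$ and variance $O(n)$. The expected number of vertices near short cycles is $O(1)$. The inequalities of Chebyshev and Markov now give the claim. If $\cE_1$ fails, the algorithm gives up and we take $H$ and $B$ to be empty.

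For each clean seed, remove $x,y,x',y'$ and the edges from them to the side vertices. Merge each side vertex $z$ of degree 3 with its two remaining neighbors $z_1,z_2$ into a single vertex, named $z$. It inherits the unexposed half-edges of $z_1$ and $z_2$, of which there are at least 4. A side vertex of larger degree keeps at least 3 unexposed half-edges.

Let $V$ be the resulting vertex set. Let $W_0$ be the set of unexposed half-edges other than ports, and let $w(v)$ be the number of them at $v\in V$. Then
\begin{equation}\label{weights}
w(v)\le2k\ \text{ for all }v,\qquad w(v)\ge3\ \text{ for }v\notin B,\qquad |W_0|\ge3n-C_k\eta n\ge n.
\end{equation}

For the $i$th clean seed, call the edges $xy$ and $x'y'$ \emph{connectors} $2i-1$ and $2i$. Their \emph{heads} are $x$ and $x'$, and their \emph{tails} are $y$ and $y'$. Let $p_\ell$ and $q_\ell$ be the ports at the head and the tail of connector $\ell$. Put $W_\ell=W_{\ell-1}\cup\{p_\ell,q_\ell\}$, and let $P_{2T}$ be the pairing of $W_{2T}$ in $G$.

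For $\ell=2T,\dots,1$, we splice out connector $\ell$. Let $g_\ell$ be the partner of $q_\ell$ in $P_\ell$. If $g_\ell=p_\ell$, delete that pair. Otherwise delete the pairs containing $p_\ell$ and $q_\ell$, and pair their former partners with each other. Call the result $P_{\ell-1}$.

The map $P_\ell\mapsto(P_{\ell-1},g_\ell)$ is a bijection onto the set of pairs consisting of a pairing of $W_{\ell-1}$ and an element of $W_{\ell-1}\cup\{p_\ell\}$. Therefore, given the seeds and the exposed pairs,
\begin{equation}\label{indep}
P_0,g_1,\dots,g_{2T}\ \text{ are independent and uniformly distributed.}
\end{equation}

Let $H_0$ be the multigraph on $V$ with edge set $E_*\cup P_0$. Vertices of $B$ keep their original degrees, so $H_0$ has minimum degree at least 3. Each vertex lists its first $K=3$ half-edges.

\subsection{Chords and the lifting of matchings}
Call a tree a \emph{bag} if it is properly colored with the colors \emph{outer} and \emph{inner}, and every inner vertex has degree 2 in the tree. If an outer vertex is deleted from a bag, the rest has a perfect matching: root the tree at that vertex and match each inner vertex to its child.

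We now put the connectors back, in the order $\ell=1,\dots,2T$. We maintain a bag $Q_v$ for each $v\in V$, a collection of even cycles, and an injection $r:W_0\to W_\ell$, with the following properties.
\begin{itemize}
\item The bags and cycles partition the vertices of $G$ outside connectors $\ell+1,\dots,2T$. Their edges are exposed edges or pairs of $P_\ell$.
\item If $h\in W_0$ belongs to $v$, then $r(h)$ is a half-edge at an outer vertex of $Q_v$.
\item If $\{h,h'\}\in P_0$, then $\{r(h),r(h')\}\in P_\ell$. Every other pair of $P_\ell$ is an edge of a bag or a cycle.
\end{itemize}
Initially $r$ is the identity and there are no cycles. The bag of a merged vertex $z$ is the path $z_1zz_2$, with $z$ inner. Every other bag is a single outer vertex. When connector $\ell$ returns, there are three cases.

\medskip
\noindent\textbf{Case 1:} $g_\ell=r(h)$, where $h\in W_0$ belongs to $v$. We say that the connector \emph{lands on} $v$. Its tail is now joined to an outer vertex of $Q_v$ by the pair $\{g_\ell,q_\ell\}$. Add this edge and the connector to $Q_v$, with the tail inner and the head outer. Redefine $r(h)=p_\ell$. The partner of $p_\ell$ is the former partner of $g_\ell$, so the properties are preserved.

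\noindent\textbf{Case 2:} $g_\ell$ lies in an edge of a bag or a cycle. The connector subdivides that edge twice. The result is again a bag or an even cycle, and the old vertices keep their colors.

\noindent\textbf{Case 3:} $g_\ell=p_\ell$. The connector forms a new cycle of length 2.

\medskip
Define $\chi_i=(v,v')$ if connectors $2i-1$ and $2i$ land on $v$ and $v'$ respectively. Otherwise $\chi_i$ is blank. In the first case the edge $xx'$ of the $i$th clean seed joins outer vertices of $Q_v$ and $Q_{v'}$.

At the end of this process, every edge $vv'$ of $H$ corresponds to an edge of $G$ between outer vertices of $Q_v$ and $Q_{v'}$. Given a matching of $H$, take the corresponding edges of $G$. Complete them inside each bag, leaving out one outer vertex in the bag of each free vertex, and add perfect matchings of the even cycles. This gives a matching of $G$ with the same number of free vertices. The construction and the lifting both take $O(n)$ time.

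\subsection{The supply is good}
Let $\cF_0$ be generated by the seeds, the exposed pairs and $P_0$. Let $\cF_i$ also record $g_1,\dots,g_{2i}$. Put $B_i=B$ for all $i$.

\medskip
\noindent\emph{Property (G2).} By \eqref{indep} and the injectivity of $r$,
\begin{equation}\label{chord}
\pr\big(\chi_i=(v,v')\mid\cF_{i-1}\big)=\frac{w(v)w(v')}{(|W_{2i-2}|+1)(|W_{2i-1}|+1)}.
\end{equation}
By \eqref{weights}, this is at least $1/(kn)^2$ if $v,v'\notin B$, and it is always at most $4k^2/n^2$. So (G2) holds with $c=k^{-2}$.

\medskip
\noindent\emph{Properties (G3) and (G4).} A uniform pairing of $N$ points contains $f$ given disjoint pairs with probability $\prod_{i=1}^f(N-2i+1)^{-1}\le(\ee/N)^f$. Thus a given multigraph with $f$ edges lies in $G$ with probability at most $(12k^2/n)^f$. By \eqref{weights}, the same bound holds for $P_0$, conditionally on the seeds and the exposed pairs. By \eqref{chord} and $T\le n$, it also holds for the multigraph of chords, conditionally on $\cF_0$.

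Next fix $G$ and a vertex set $Z$. This set contains at least $|Z|/k^9$ vertices at mutual distance more than 8. If $Z\subseteq B$, then each of the disjoint balls of radius 4 around these vertices contains a seed. Hence
\[
\pr(Z\subseteq B\mid G)\le\rho^{|Z|},\qquad\rho=(k^5\eta)^{1/k^9}.
\]

There are at most $3^{e(F)}$ ways to divide a multigraph $F$ among $E_*$, $P_0$ and the chords. Since $E_*\subseteq G$, and the seeds and exposed pairs determine $E_*$ and $B$, we can multiply the bounds above. This gives \eqref{joint} for all $F$ and $Z$, with $A=36k^2$. Taking $Z=\emptyset$ shows that $H$ is $A$-spread. Lemma \ref{sparse} now gives (G3) with probability $1-O(1/n)$, where $\sigma=\sigma(A,1.002)$ does not depend on $\eta$. For small $\eta$, Lemma \ref{forest} gives (G4).

\medskip
\noindent\emph{Property (G1).} Let $\pi'$ and $\pi''$ be the distributions of $w(v)$ and of $\max\{w(v),3\}$ over $v\in V$. On $\cE_1$ the explorations meet at most $C_k\eta n$ vertices, and $w(v)<3$ only for $v\in B$. Hence
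\[
\|\pi''-\pi\|_1\le C_k\eta,\qquad\|\pi'-\pi''\|_1\le C_k\eta^2.
\]
For small $\eta$, Lemma \ref{deficiency}(ii) gives $\Psi(\pi'')\le0$. So $\Psi(\pi')\le C_k\eta^2$ by \eqref{lip}. By \eqref{indep}, $P_0$ is a configuration with degrees $w(v)$. Apply Lemma \ref{deficiency}(i) with $\xi=\eta^2$. With probability $1-\ee^{-\Omega(n)}$, the graph $H_0$ has a matching that misses at most $C_k\eta^2n$ vertices. Let $\cE$ be the intersection of this event with $\cE_1$.

For fixed $\xi>0$, a matching of size at least $1-\xi$ times the maximum can be found deterministically in linear time \cite{DP}. Apply this to $H_0$, with $\xi=\eta^2$, to obtain $M_0$. On $\cE$ it leaves at most $\eps n$ vertices free, where $\eps=C_k\eta^2$. Finally, for small $\eta$ we have $\eps\le(\sigma/4)^{10}$ and
\[
10^9\eps^{0.7}n/c\le C_k\eta^{1.4}n\le\eta n/2\le T.
\]
This proves (G1), and with it Lemma \ref{small}.\qed

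\section{Conclusion}
For random regular graphs, Theorem \ref{regular} gives the optimal order of running time over the whole range of degrees. The constants are very large, and we have not tried to reduce them.

For bounded degree sequences of minimum degree at least 3, Theorem \ref{sequences} reaches the necessary condition $\Psi(\pi)=0$, except when $\min_a\Phi_\pi(a,b)=0$ for some $0<b<1$. We have not settled that boundary case. Nor have we obtained linear time when $\Psi(\pi)>0$, where a maximum matching misses a linear number of vertices. In both cases our argument loses its essential margin, which is that removing $\eta n$ connectors leaves only $O(\eta^2n)$ vertices unmatched. It remains natural to ask for linear expected time for every bounded degree sequence.

\appendix
\section{Diagram of a clean seed}\label{appA}
\begin{center}
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.3pt}]
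\foreach \i/\lab in {0/y,1/x,2/x',3/y'}{
 \node[v,label=below right:$\lab$] at (\i,0) {};
 \draw[dashed] (\i,0)--(\i,0.8);}
\draw[thick] (0,0)--(3,0);
\foreach \i in {0,3}{
 \draw[dotted,thick] (\i,0)--(\i,-1.1);
 \node[v] at (\i,-1.1) {};
 \draw (\i-0.4,-1.7) node[v]{} -- (\i,-1.1) -- (\i+0.4,-1.7) node[v]{};
 \draw (\i,-1.45) ellipse (0.75 and 0.55);}
\draw (6,-0.5) node[v]{} -- (7.3,-0.5) node[v,label=below:$x$]{}
 -- (8.3,-0.5) node[v,label=below:$y$]{} -- (9.3,-0.5) node[v,label=below:$v$]{};
\draw[thick] (7.3,-0.5)--(7.3,0.6) node[above]{to $x'$};
\draw (8.3,-0.6) ellipse (1.6 and 0.7);
\end{tikzpicture}
\end{center}
On the left is a clean seed $x$ in a cubic graph. Ports are dashed, the dotted edges are discarded, and each circled triple is merged. On the right, the connector $xy$ lands on $v$. The circled path is the bag $Q_v$, so $xx'$ acts as a new edge at $v$.

\section{Proof of Lemma \ref{examples}}\label{appB}
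Write $\beta=1-b$. We use that $f_j(a,b)$ is symmetric in $a,b$ and convex in $j$.

\medskip
\noindent\emph{Part (i).} We have $f_3=(a-\beta)(a^2+a\beta+\beta^2-3\beta)$. So, for $0<\beta<1$, $f_3<0$ whenever
\[
\beta<a<a(\beta):=\tfrac12\big(\sqrt{12\beta-3\beta^2}-\beta\big),
\]
and this interval is nonempty. It suffices to show that $f_{13}<0$ on the arc $a=a(\beta)$. Indeed, a slightly smaller $a$ then makes both $f_3$ and $f_{13}$ negative, and hence all of $f_3,\dots,f_{13}$.

The arc is symmetric in $a,b$ and meets the diagonal at $\beta_*=2-\sqrt3$. So we may assume $0<\beta\le\beta_*$. On the arc $a^2\le3\beta$, and therefore
\[
\frac{f_{13}}{13\beta}\le\psi(\beta)-h(\beta),\qquad\psi(\beta)=1-a(\beta)+\tfrac3{13}a(\beta)^{11},\qquad h(\beta)=\frac1{13}\sum_{i=0}^{12}(1-\beta)^i.
\]
The function $h$ is convex. So is $\psi$ on $[0,\beta_*]$, because $a(\beta)$ is concave and $1-x+\frac3{13}x^{11}$ is convex and decreasing on $[0,\sqrt3-1]$. The tangents to $h$ at $0$, $0.125$ and $0.23$ show that $h$ is at least each of the three linear functions in the following table.
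\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
interval & linear function & lower bounds at the ends & upper bounds on $\psi$ there\\\hline
$[0,0.06]$ & $1-6\beta$ & $1,\ 0.64$ & $1,\ 0.61$\\\hline
$[0.06,0.175]$ & $0.812-2.445\beta$ & $0.665,\ 0.384$ & $0.61,\ 0.381$\\\hline
$[0.175,\beta_*]$ & $0.603-1.217\beta$ & $0.390,\ 0.2769$ & $0.381,\ 0.276$\\\hline
\end{tabular}
\end{center}
By convexity, $\psi$ is strictly below the linear function on each interval, except at $\beta=0$. Thus $\psi<h$ on $(0,\beta_*]$, as required.

\medskip
\noindent\emph{Part (ii).} By (i) we may assume $k\ge14$. For each $0<b<1$ we find $a$ such that
\begin{equation}\label{two}
f_k<0\qquad\text{and}\qquad\sum_{j=3}^kf_j<0.
\end{equation}
This suffices. By convexity, the indices $j\in\{3,\dots,k\}$ with $f_j<0$ form an interval ending at $k$. So every tail sum $\sum_{j=i}^kf_j$ is negative. A nondecreasing $\pi$ is a mixture of uniform distributions on such tails.

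Put $\lambda=k\beta$ and $a=\lambda/(1+\lambda)$. This curve starts at $(a,b)=(0,1)$ and reaches the diagonal when $\lambda(1+\lambda)=k$. By symmetry, it is enough to prove \eqref{two} for $\lambda>0$ with $\lambda(1+\lambda)\le k$. Write $f_j=a^j-\gamma_j$, where $\gamma_j=1-b^j-j(1-a)\beta$ is concave in $j$. Since $b^k\le\ee^{-\lambda}$,
\[
\gamma_k\ge\frac1{1+\lambda}-\frac1{1+\lambda+\lambda^2/2}\ge\frac{a^2}{2(1+\lambda)}.
\]
Also, using $k\ge14$ and $k/\lambda\ge1+\lambda$,
\[
a^{2-k}\ge1+\frac{k-2}\lambda+\frac{(k-2)(k-3)}{2\lambda^2}\ge1+\tfrac67(1+\lambda)+\tfrac13(1+\lambda)^2>2(1+\lambda).
\]
Hence $a^k<\gamma_k$, that is, $f_k<0$.

Next, $\gamma_3\ge3\beta(a-\beta)$ and $\gamma_k\ge0$. By concavity,
\[
\sum_{j=3}^k\gamma_j\ge\frac{k-2}2\,\gamma_3\ge\frac97\lambda a\Big(1-\frac{1+\lambda}k\Big),\qquad\text{whereas}\qquad\sum_{j=3}^ka^j\le\lambda a^2.
\]
It remains to check that $\frac97\big(1-\frac{1+\lambda}k\big)>a$. If $\lambda\le4$, the left side is at least $81/98>4/5\ge a$. If $\lambda>4$, it is at least $\frac97(1-1/\lambda)>\lambda/(1+\lambda)$.

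\medskip
\noindent\emph{Part (iii).} At $a=b=\sqrt3-1$ we have $f_3=0$ and $f_{14}>14\beta_*^2-1=97-56\sqrt3>0$. At this point $\partial f_j/\partial a=j(a^{j-1}-\beta_*)$ is positive for $j=3$ and negative for $j=14$. Choose $\pi$ on $\{3,14\}$ so that $\partial\Phi_\pi/\partial a$ vanishes there. As $\Phi_\pi$ is convex in $a$, we get $\min_a\Phi_\pi(a,\sqrt3-1)=\pi_{14}f_{14}>0$.\qed

\end{document}
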